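\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ul}{{\rm ul}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}

\title{Nonlinear stability of viscous roll waves\\ under nonintegrable perturbations}
\author{Claude}
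\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson, Zumbrun and Noble proved that spectrally stable roll waves of the viscous St.~Venant equations are nonlinearly stable under perturbations small in $L^1\cap H^K$. We remove the integrability assumption. With no new hypothesis, the waves are asymptotically stable from $H^K$ to $H^K$, modulo phase modulation. If the Whitham system is genuinely nonlinear, they are also stable under bounded perturbations whose long spatial averages tend to zero at a logarithmic rate. This covers $L^p$ data for every $p<\infty$, with the optimal decay exponent $1/(p+1)$. Arbitrary small bounded perturbations stay small for an exponentially long time. The proof reduces the equations to the Whitham system with a remainder controlled by entropy dissipation, and then compares each characteristic family with Burgers' equation on every dyadic scale.
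\end{abstract}

\section{Introduction}

Roll waves are the periodic trains of bores that develop in shallow water running down a slope. Johnson, Zumbrun and Noble \cite{JZN} showed that, for the viscous St.~Venant equations, their spectral stability implies nonlinear stability under perturbations small in $L^1\cap H^K$, provided the profile satisfies a slope condition. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} allowed an initial phase shift $\psi_0$ with $\psi_0'\in L^1\cap H^K$ and described the asymptotic behavior. Rodrigues and Zumbrun \cite{RZ} removed the slope condition. Spectrally stable waves are identified, analytically and numerically, in \cite{BJNRZ}.

All of these nonlinear results assume integrability. In one dimension $L^1$ is the critical space for the Duhamel iteration on which they rest (see the discussion in \cite{RW}): for less localized data the quadratic terms dominate the linear evolution. Here we treat that supercritical range.

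\subsection{Equations and assumptions}

In Lagrangian coordinates the equations are
\begin{equation}\label{sv}
\tau_t-u_x=0,\qquad u_t+P(\tau)_x=1-\tau u^2+(\mu(\tau)u_x)_x,
\end{equation}
with $P=(2F)^{-1}\tau^{-2}$, $\mu=\nu\tau^{-2}$ and $F,\nu>0$. We fix a nonconstant periodic traveling wave $\bar U(x-ct)$, $\bar U=(\bar\tau,\bar u)$, with $\bar\tau>0$. It is smooth, $\bar u'=-c\bar\tau'$, and $c\ne0$ \cite[\S1.1]{JZN}. The value of the period plays no role, and we write it as $1$. In the moving frame the linearized operator is
\[
Lv=\big(cv_1'+v_2',\ \ cv_2'+(\bar\mu v_2'+\bar\alpha v_1)'-\bar u^2v_1-2\bar\tau\bar uv_2\big),
\]
where $\bar\mu=\mu(\bar\tau)$ and $\bar\alpha=\mu'(\bar\tau)\bar u'-P'(\bar\tau)$. Its Bloch symbols $L_\xi=e^{-i\xi\cdot}Le^{i\xi\cdot}$, $|\xi|\le\pi$, act on periodic functions. We assume the usual conditions, in the form given in \cite{JNRZ,RZ}:
\begin{itemize}
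\item[(D1)] $\sigma(L)\subset\{\Re\lambda<0\}\cup\{0\}$.
\item[(D2)] $\Re\,\sigma(L_\xi)\le-\theta\xi^2$ for $|\xi|\le\pi$ and some $\theta>0$.
\item[(D3)] $0$ is an eigenvalue of $L_0$ of algebraic multiplicity two.
\item[(H3)] The two eigenvalues $\lambda_j(\xi)=-ia_j\xi+o(\xi)$ near $0$ have $a_1\neq a_2$.
\end{itemize}

By Lemma \ref{family}, $\bar U$ belongs to a family of periodic waves parametrized by the period $X$ and the physical wavelength $\Xi=\int_0^X\tau\,dx$. Let $\hat c(X,\Xi)$ be the speed and $\hat q(X,\Xi)$ the constant value of $u+\hat c\tau$. With the phase $y$ as space variable, the Whitham system is
\begin{equation}\label{whit}
X_t-\hat c(X,\Xi)_y=0,\qquad \Xi_t-\hat q(X,\Xi)_y=0 .
\end{equation}
Its characteristic speeds at $\bar U$ are $a_1,a_2$. For the second theorem only, we also assume:
\begin{itemize}
\item[(G)] Both characteristic fields of \eqref{whit} are genuinely nonlinear at $\bar U$.
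\end{itemize}

\subsection{Main results}

Fix an integer $K\ge2$, and let $\|f\|_{H^k_\ul}=\sup_y\|f\|_{H^k(y,y+1)}$. For a solution $\tilde U$ of \eqref{sv} and a phase $\psi(y,t)$, set
\[
V(y,t)=\tilde U(y+ct+\psi(y,t),t)-\bar U(y),\qquad E(t)=\|V(t)\|_{H^K}+\|\psi_y(t)\|_{H^{K+1}} .
\]
Define $E_\ul(t)$ in the same way with uniformly local norms. Initial data are pairs $(\tilde U_0,\psi_0)$. The choice $\psi_0=0$ is allowed, and $\psi_0$ need not be bounded.

\begin{theorem}\label{thmA}
Assume (D1)--(D3) and (H3). If $E(0)$ is sufficiently small, then \eqref{sv} has a global solution with datum $\tilde U_0$, and there is a phase $\psi$ with $\psi(\cdot,0)=\psi_0$ such that
\[
E(t)+\|\psi_t(t)\|_{H^{K+1}}\le CE(0)\quad\text{for }t\ge0 .
\]
Moreover, the left side tends to zero as $t\to\infty$.
\end{theorem}

For bounded data, the only localization that matters is that of the two conserved densities
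\[
d_0=\big(\psi_0',\ (1+\psi_0')\,\tilde\tau_0(\cdot+\psi_0)-\bar\tau\big).
\]

\begin{theorem}\label{thmB}
Assume (D1)--(D3), (H3) and (G). Let $(\rho,\vartheta,T_*)$ be given by one of the rows
\[
\begin{array}{lllll}
&\rho(\ell)&\vartheta(t)&T_*&\\[2pt]
{\rm(i)}&1&1&\exp(\eps^{-1/13})&\\
{\rm(ii)}&\log^{-\beta}(e+\ell)&\log^{-\beta}(e+t)&\infty&(\beta>12)\\
{\rm(iii)}&(1+\ell)^{-1/p}&(1+\eps t)^{-1/(p+1)}&\infty&(1<p<\infty).
\end{array}
\]
There are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$,
\begin{equation}\label{data}
E_\ul(0)\le\eps,\quad\text{and}\quad \Big|\frac1\ell\int_y^{y+\ell}d_0\Big|\le\eps\rho(\ell)\quad\text{for all }y\in\R,\ \ell>0,
\end{equation}
then the solution exists on $[0,T_*)$, and there is a phase $\psi$ with $\psi(\cdot,0)=\psi_0$ such that
\[
E_\ul(t)+\|\psi_t(t)\|_{H^{K+1}_\ul}\le C\eps\,\vartheta(t),\qquad 0\le t<T_* .
\]
The rate in (iii) is attained: if also $\liminf_{\ell\to\infty}\ell^{1/p-1}|\int_0^\ell d_0|>0$, then
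$\liminf_{t\to\infty}t^{1/(p+1)}\|(V,\psi_y)(t)\|_{L^\infty}>0$.
\end{theorem}

\begin{remark}
Case (i) covers every perturbation that is small in $H^K_\ul$, including offsets in wave number or mean height. By H\"older's inequality, (iii) covers data small in $L^p\cap H^K_\ul$. It also covers, for every $p>1$, an arbitrary $H^K_\ul$-small perturbation of the velocity alone, since then $d_0=0$. Case (ii) allows phases that grow like $|y|/\log^\beta|y|$. It also allows perturbations of period $n$, with $d_0$ of mean zero, up to a size of order $\log^{-\beta}(e+n)$.
\end{remark}

\subsection{Discussion and open problems}

Theorem \ref{thmA} replaces the $L^1\cap H^K\to H^K$ stability of \cite{JZN,JNRZ,RZ} by stability in a single norm. Like \cite{RZ}, it needs neither the slope condition nor hypotheses (H2) and (H4) of \cite{JZN}.

The closest precedent for Theorem \ref{thmB} is de Rijk's theorem \cite{dR} on bounded perturbations of reaction--diffusion wave trains, extended to large phase modulations in \cite{AdR}. There the Whitham equation is scalar, the Cole--Hopf transform removes the critical nonlinearity, and the wave number decays at the diffusive rate. For systems with conservation laws, \cite{RW} treats critically localized perturbations in two dimensions. We know of no earlier global result beyond critical localization when the Whitham equations form a system. In that case the dissipation of each characteristic family is a source for the other, and there is no maximum principle.

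Several of our tools are borrowed. Phase modulation is used as in \cite{JZN,JNRZ}, although we choose the phase by a different, local rule. Mode filters go back to Schneider \cite{S}. Our high-frequency estimate is a variant of that of \cite{RZ}, written with the effective velocity of Kanel' \cite{Kn}. Entropy estimates near constant states are classical \cite{Ka}, and the entropies are those of Lax \cite{La}. Bounding a solution by its long averages together with a one-sided gradient estimate is an idea from the inviscid theory of Glimm and Lax \cite{GL} and of Bianchini, Colombo and Monti \cite{BCM}. Their wave interaction estimates are not available here. We replace them by Lemma \ref{morrey}, which uses a coarse-grained energy balance in the spirit of \cite{CET}.

One would like to have $T_*=\infty$ in case (i), and we do not prove this. Our comparison argument loses a small amount on each dyadic scale, and there are about $\log t$ scales. Removing the loss appears to require a Glimm--Lax theorem for general viscosity. Global stability under wave number offsets is listed as open in \cite{AdR} even for reaction--diffusion systems. The exponents $12$ and $13$ are artifacts of the proof. Condition (G) asks that two numbers, computable from the family of profiles, be nonzero; we have not verified it for a specific wave.

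Throughout, $\langle y\rangle=(1+y^2)^{1/2}$, $D=-i\p_y$, and $\theta>0$ may decrease from line to line.

\section{Spectral preparation}

\subsection{Phase coordinates}

Put $x=y+ct+\psi(y,t)$ and $J=1+\psi_y$, and regard $\tau,u$ as functions of $(y,t)$. Our unknown is
\[
z=\big(J(\tau-\bar\tau),\ u-\bar u,\ \psi_y\big),\qquad v=(z_1,z_2).
\]
Choose a real $\varpi\in C_c^\infty(\R)$ with $\sum_{n\in\mathbb Z}\varpi(\cdot+n)=1$, and let
\[
\Gamma v(y)=\|\bar U'\|_{L^2(0,1)}^{-2}\int\varpi(y-y')\,\bar U'(y')\cdot v(y')\,dy' ,
\]
so that $\Gamma\bar U'=1$. We prescribe the phase by
\begin{equation}\label{gauge}
\psi_t=Sz:=-\psi-\Gamma(v-\bar U'\psi).
\end{equation}
The right side is unchanged when a constant is added to $\psi$. Hence $S$ is an operator of finite range acting on $z$, and it commutes with integer translations. Integration by parts gives $\p_ySz=-z_3+S_1z$, where $S_1$ has a smooth kernel supported near the diagonal.

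Equations \eqref{sv} and \eqref{gauge} become
\begin{equation}\label{ext}
\begin{aligned}
&\p_tz_3=\p_ySz,\qquad \p_t(z_1+\bar\tau z_3)=\p_y\big((c+Sz)\tau+u\big),\\
&u_t=J^{-1}\big((c+Sz)u_y-P(\tau)_y+(J^{-1}\mu(\tau)u_y)_y\big)+1-\tau u^2 .
\end{aligned}
\end{equation}
Conversely, a small solution of \eqref{ext} gives a solution of \eqref{sv} on setting $\psi=\psi_0+\int_0^tSz$. The conserved densities $d(z)=(z_3,\,z_1+\bar\tau z_3)$ are linear in $z$, and equal $d_0$ at $t=0$. We write \eqref{ext} as
\[
z_t=\cL z+\cN(z),\qquad \cL z=(Lv+\bar U'Sz+Bz_3,\ \p_ySz),\qquad \cN=(\p_yn_1,n_2,0).
\]
Here $B\psi_y=-L(\bar U'\psi)$ defines a first-order operator $B$ whose first component vanishes. The terms $n=(n_1,n_2)$ are at least quadratic, and
\[
n_1=g(z)z_1,\qquad g(z)=J^{-1}(c+Sz)-c .
\]
We use the spaces and norms
\begin{gather*}
\cH^k=H^k\times H^k\times H^{k+1},\qquad \cF^k=H^k\times H^{k-1}\times H^{k+1},\\
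\|\zeta\|_{k,*}^2=\|\zeta\|_{\cH^k}^2+\|\zeta_2\|_{H^{k+1}}^2 ,
\end{gather*}
and write $|z|_\ul$ for the uniformly local $\cH^K$ norm. For small $z$ we have $E\sim\|z\|_{\cH^K}$ and $E_\ul\sim|z|_\ul$, and these control $\psi_t=Sz$ in the norms of the theorems.

\subsection{Critical modes}

\begin{lemma}\label{spec}
For $\Re\lambda>-1$, the Bloch symbol $\lambda-\cL_\xi$ is Fredholm of index zero on periodic $\cH^1$. In this half-plane $\cL_\xi$ and $L_\xi$ have the same eigenvalues, with the same multiplicities. For small $\xi$ the critical eigenvalues are analytic, with
\[
\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+O(\xi^3),\qquad a_j\in\R,\quad b_j>0 .
\]
They have dual right and left eigenfunctions $q_j(\xi,y)$, $\tilde q_j(\xi,y)$ that are analytic in $\xi$, smooth in $y$, and conjugated by $\xi\mapsto-\xi$. Moreover $\tilde q_j(0,\cdot)^*z=(\mathbf Td(z))_j$ for an invertible real matrix $\mathbf T$.
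\end{lemma}

\begin{proof}
Since $c\ne0$, $L_\xi$ has compact resolvent. Up to a compact operator, $\cL_\xi$ is triangular with diagonal $(L_\xi,-1)$. This proves the Fredholm property.

In the variables $(v-\bar U'\psi,\psi)$ the linearized flow is generated by
$\mathcal T=\left(\begin{smallmatrix}L&0\\-\Gamma&-1\end{smallmatrix}\right)$.
For $\xi\ne0$, the map $\psi\mapsto z_3=(\p_y+i\xi)\psi$ is invertible, so $\cL_\xi$ is similar to $\mathcal T_\xi$. For $\xi=0$, the range of $\cL_0$ lies in the hyperplane $\int_0^1z_3=0$. On that hyperplane, $\cL_0$ is the quotient of $\mathcal T_0$ by its null vector $(-\bar U',1)$. The quotient lowers the multiplicity of $0$ by one, and the codimension restores it.

The two functionals $\int_0^1d(z)$ annihilate the range of $\cL_0$. By (D3), the eigenvalue $0$ of $\cL_0$ is therefore semisimple. Analytic perturbation theory \cite{K} represents $\cL_\xi$ on the critical subspace by an analytic $2\times2$ matrix vanishing at $\xi=0$, say $-i\xi M(\xi)$. By (H3), $M(0)$ has distinct eigenvalues $a_j$, so $M(\xi)$ can be diagonalized analytically. Condition (D2) and the reality of $\cL$ give the assertions on $a_j$, $b_j$ and conjugation. Smoothness in $y$ follows from the eigenvalue equations of $\cL_\xi$ and its adjoint, because $c\ne0$ and $\lambda_j\ne-1$.
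\end{proof}

Let $\chi(\xi)=\chi_1(\xi/\xi_0)$, where $\chi_1$ is a fixed even cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\tilde\chi=\chi(\cdot/2)$. The small number $\xi_0$ is fixed in Lemma \ref{coerc}, in terms of the functions $\lambda_j$ alone.

We call $\mathcal K$ a \emph{filter} if
\[
\widehat{\mathcal Kz}(\xi)=\chi(\xi)\int e^{-i\xi y}k(\xi,y)z(y)\,dy
\]
with $k$ smooth and periodic in $y$. The kernel of a filter and all its derivatives decay faster than any power of the distance to the diagonal. A filter therefore acts on uniformly local spaces. It maps a periodic $z$ to the constant $\int_0^1k(0,y)z\,dy$.

Let $\cP=(\cP_1,\cP_2)$ be the filter with $k=\tilde q_j^*$, and let
\[
\cQ W=\frac1{2\pi}\sum_j\int e^{i\xi y}\tilde\chi(\xi)q_j(\xi,y)\hat W_j(\xi)\,d\xi .
\]
With $\lambda=\operatorname{diag}(\lambda_j)$, there are filters $\cP'$ and $\cG$ such that
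\begin{equation}\label{filters}
\cP\cL=\lambda(D)\cP,\qquad \cP z=\chi(D)\mathbf Td(z)+\p_y\cP'z,\qquad \cP\cN=-\p_y\cG n .
\end{equation}
The second identity follows by writing $\tilde q_j(\xi)=\tilde q_j(0)+O(\xi)$. For the third, note that the first component of $\tilde q_j(0)$ is constant and the second is zero. After integrating $\p_yn_1$ by parts, every term therefore carries a factor $\xi$.

The Bloch symbol of $\cQ\cP$ is $\chi(\xi)$ times the critical spectral projection. The symbols of
\[
\cM:=\cL-\cQ\cP
\]
thus have critical eigenvalues $\lambda_j(\xi)-\chi(\xi)$. By (D1)--(D3), no $\cM_\xi$ has spectrum in $\Re\lambda\ge0$.

\begin{lemma}\label{family}
For small $\kappa\in\R^2$ there is a periodic stationary solution $z^\kappa$ of \eqref{ext}, smooth in $\kappa$, with $\cP z^\kappa=\kappa$ and $\|z^\kappa\|_{C^{K+3}}\lesssim|\kappa|$. It corresponds to a periodic traveling wave of \eqref{sv}. Let $\mathbf A=\operatorname{diag}(a_j)$ and
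\[
f(\kappa):=\mathbf A\kappa+\cG n(z^\kappa).
\]
Then $\kappa_t+f(\kappa)_y=0$ is \eqref{whit}, up to an affine change of unknown. In particular, (G) states that $\gamma_j:=\p_j^2f_j(0)\neq0$ for $j=1,2$.
\end{lemma}

\begin{proof}
Since $\cM_0$ is invertible, the implicit function theorem solves $\cM_0z+\cN(z)+\cQ\kappa=0$ in periodic Sobolev spaces of high order. Applying $\cP$ gives $\cP z=\kappa$, and hence $\cL z+\cN(z)=0$. By \eqref{ext}, $\hat c=c+Sz^\kappa$ and $\hat q=\hat c\tau+u$ are constant. So $z^\kappa$ is a traveling wave with $X=\int_0^1J\,dy$ and $\Xi=\int_0^1J\tau\,dy$. By \eqref{filters}, $\kappa=\mathbf T(X-1,\Xi-\bar\Xi)$.

Write the first line of \eqref{ext} as $d(z)_t=\jmath(z)_y$ with $\jmath(0)=0$. Write also $\lambda(\xi)=-i\xi\mathbf A(\xi)$, so that $\mathbf A(0)=\mathbf A$. By \eqref{filters}, the two sides of
\[
\mathbf A(D)\cP z+\cG n(z)=-\chi(D)\mathbf T\jmath(z)-\cP'(\cL z+\cN(z))
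\]
have the same $y$-derivative. They are therefore equal for small compactly supported $z$, and by truncation also for $z=z^\kappa$. This gives $f(\kappa)=-\mathbf T(\hat c-c,\hat q-\bar q)$.
\end{proof}

\section{Linearized stability estimates}

\subsection{High-frequency bounds}

Consider
\begin{equation}\label{lin}
\zeta_t=\cL\zeta+(g\,\p_y\zeta_1,0,0)+\mathsf f ,
\end{equation}
where $g(y,t)$ is real and sufficiently small in $L^\infty_tH^K_\ul$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{energy}
For $1\le k\le K$ there is a quadratic form $\cE_k\sim\|\cdot\|_{\cH^k}^2$ such that solutions of \eqref{lin} satisfy
\[
\tfrac d{dt}\cE_k(\zeta)+\theta\|\zeta\|_{k,*}^2\lesssim\|\zeta\|_{L^2}^2+\|\mathsf f\|_{\cF^k}^2 .
\]
For $g=0$ the same holds for each Bloch symbol, uniformly in $\xi$.
\end{lemma}

\begin{proposition}\label{lyap}
There is a quadratic form $\cE\sim\|\cdot\|_{\cH^K}^2$ such that solutions of \eqref{lin} satisfy
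\[
\tfrac d{dt}\cE(\zeta)+\theta\|\zeta\|_{K,*}^2\lesssim\|\cP\zeta\|_{L^2}^2+\|\mathsf f\|_{\cF^K}^2 .
\]
\end{proposition}

\begin{proof}
On $\cH^1$, $\cM$ is a bounded perturbation of $\operatorname{diag}(L,-1)$, so it generates a $C^0$ semigroup. Suppose $(\lambda-\cM_\xi)\zeta=\mathsf f$ with $\Re\lambda\ge0$. Lemma \ref{energy}, applied to $e^{\lambda t}\zeta$, gives $\|\zeta\|_{1,*}\lesssim\|\zeta\|_{L^2}+\|\mathsf f\|_{\cH^1}$. The equation gives $|\lambda|\|\zeta\|_{L^2}\lesssim\|\zeta\|_{1,*}+\|\mathsf f\|_{L^2}$. Together these bound the resolvent for large $|\lambda|$. For bounded $\lambda$ it is bounded by compactness in $(\lambda,\xi)$.

By Parseval's identity, the resolvent of $\cM$ is bounded on $\Re\lambda\ge0$. On a Hilbert space this implies exponential decay of the semigroup \cite{Pr}. Hence $\mathcal V(\zeta)=\int_0^\infty\|e^{s\cM}\zeta\|_{\cH^1}^2ds$ is a bounded quadratic form on $\cH^1$. Along \eqref{lin}, since $K\ge2$,
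\[
\tfrac d{dt}\mathcal V(\zeta)+\tfrac12\|\zeta\|_{\cH^1}^2\lesssim\|\cP\zeta\|_{L^2}^2+\|g\|_{H^K_\ul}^2\|\zeta\|_{\cH^K}^2+\|\mathsf f\|_{\cF^K}^2 .
\]
Take $\cE=\cE_K+C\mathcal V$ with $C$ large.
\end{proof}

\subsection{Low-frequency bounds}

Let $\mathcal K_j(y,t)$ be the convolution kernel of $e^{t\lambda_j(D)}\tilde\chi(D)$. By Lemma \ref{spec}, the $n$th derivative of $\xi^ke^{t(\lambda_j+ia_j\xi)}\tilde\chi$ is $O((1+t)^{(n-k)/2}e^{-\theta\xi^2(1+t)})$. Three integrations by parts give
\begin{equation}\label{kernel}
|\p_y^k\mathcal K_j(y,t)|\lesssim(1+t)^{-\frac{k+1}2}\Big\langle\frac{y-a_jt}{\sqrt{1+t}}\Big\rangle^{-3},\qquad k=0,1,2 .
\end{equation}

\section{Nonlinear stability in $H^K$}

\subsection{Nonlinear damping estimate}

Let $\omega=\omega_{y_0}=\langle(\cdot-y_0)/R_0\rangle^{-3}$ with $R_0\ge1$. Its derivatives are $O(\omega/R_0)$, and $\omega(y)\lesssim\langle y-y'\rangle^3\omega(y')$. Therefore, uniformly in $R_0$,
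\begin{equation}\label{comm}
\|[\omega,\cL]\zeta\|_{\cF^K}+\|[\omega,\cP]\zeta\|_{L^2}\lesssim R_0^{-1}\|\omega\zeta\|_{K,*} .
\end{equation}
Suppose $|z|_\ul+|\kappa|\lesssim A\ll1$, and put $\zeta=z-z^\kappa$. Then
\begin{equation}\label{nl}
\begin{gathered}
\|\omega(\cN(z)-\cN(z^\kappa))-(g(z)\p_y(\omega\zeta_1),0,0)\|_{\cF^K}\lesssim A\|\omega\zeta\|_{K,*},\\
\|\omega(n(z)-n(z^\kappa))\|_{L^2}\lesssim A\|\omega\zeta\|_{\cH^K}.
\end{gathered}
\end{equation}
To see this, use $\|\phi_1\phi_2\|_{H^k}\lesssim\|\phi_1\|_{H^k_\ul}\|\phi_2\|_{H^k}$ for $k\ge1$. For the first component,
\[
n_1(z)-n_1(z^\kappa)=g(z)\zeta_1+(g(z)-g(z^\kappa))z_1^\kappa,\qquad \|g(z)\|_{H^{K+1}_\ul}\lesssim A .
\]
For the viscous term, put $\mathfrak m=J^{-1}\mu(\tau)$ and write
\[
\mathfrak mu_y-\mathfrak m^\kappa u_y^\kappa=\mathfrak m\,\p_y\zeta_2+(\mathfrak m-\mathfrak m^\kappa)u^\kappa_y .
\]
This is a linear expression in $(\zeta,\p_y\zeta_2)$ whose coefficients differ from their values at $\bar U$ by $O(A)$ in $H^K_\ul$. Its derivative is thus controlled in $H^{K-1}$. The remaining terms are of lower order and are split in the same way.

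Lemma \ref{energy}, \eqref{comm} and \eqref{nl} with $\kappa=0$ give local existence by the standard iteration: freeze $g$ and the forcing, bound the iterates in weighted $\cH^K$ uniformly in $y_0$, and contract in weighted $\cH^1$. For small $|z(0)|_\ul$ this produces a unique solution on $[0,1]$, continuous in $\cH^K_{\rm loc}$, with $|z(t)|_\ul\lesssim|z(0)|_\ul$. If $z(0)\in\cH^K$, the solution is continuous in $\cH^K$.

From now on $z$ is a solution on $[0,T]$ with $|z(t)|_\ul\le A$, and $A$ is small. Define the local wave parameters, and the local distance to the corresponding periodic wave, by
\[
W=\cP z,\qquad \mathsf e(y,t)=\big\|\omega_y\,(z(t)-z^{W(y,t)})\big\|_{\cH^K}.
\]
The function $W$ is band-limited, so all its $y$-derivatives are $O(A)$. Also $\mathsf e\lesssim A$. By \eqref{filters},
\begin{equation}\label{Weq}
W_t=\lambda(D)W-\p_y\cG n(z).
\end{equation}

\begin{proposition}\label{slave}
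For a suitable fixed $R_0$ and all $0\le t_0\le t\le T$,
\[
\mathsf e(y,t)^2\lesssim e^{-\theta(t-t_0)}\mathsf e(y,t_0)^2+\int_{t_0}^t\!\!\int e^{-\theta(t-s)}\langle y-y'\rangle^{-4}|W_y(y',s)|^2dy'ds .
\]
In particular,
\begin{equation}\label{supslave}
|z(t)|_\ul\lesssim e^{-\theta t}|z(0)|_\ul+\sup_{s\le t}e^{-\theta(t-s)}\|W(s)\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y_0$, and put $\kappa(t)=W(y_0,t)$ and $\zeta=z-z^{\kappa(t)}$. By \eqref{comm} and \eqref{nl}, $\omega\zeta$ solves \eqref{lin} with
\begin{align*}
\|\mathsf f\|_{\cF^K}&\le C(R_0^{-1}+A)\|\omega\zeta\|_{K,*}+C_{R_0}|\kappa'|,\\
\|\cP(\omega\zeta)\|_{L^2}&\le\|\omega(W-\kappa)\|_{L^2}+CR_0^{-1}\|\omega\zeta\|_{K,*}.
\end{align*}
In \eqref{Weq} we may replace $W$ by $W-\kappa$ and $n(z)$ by $n(z)-n(z^\kappa)$ on the right side. Evaluating at $y_0$ gives
\[
|\kappa'|\le C_{R_0}\big(\|\omega(W-\kappa)\|_{L^2}+A\|\omega\zeta\|_{\cH^K}\big).
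\]
Choose $R_0$ large and then $A$ small. Proposition \ref{lyap} yields
\[
\tfrac d{dt}\cE(\omega\zeta)+\theta\cE(\omega\zeta)\lesssim\int\omega^2|W(y')-W(y_0)|^2dy'\lesssim\int\langle y'-y_0\rangle^{-4}|W_y|^2dy' .
\]
The last step uses $|W(y')-W(y_0)|^2\le|y'-y_0|\,|\int_{y_0}^{y'}|W_y|^2|$ and Fubini's theorem. Gronwall's lemma gives the first claim. The second follows from $|z|_\ul\lesssim\|\mathsf e\|_{L^\infty}+\|W\|_{L^\infty}$ and Bernstein's inequality.
\end{proof}

\subsection{Modulation equations and entropy estimate}

Let $\mathbf B=\operatorname{diag}(b_j)$. Equation \eqref{Weq} is exactly
\begin{equation}\label{mod}
W_t+f(W)_y=(\mathbf BW_y+R)_y,\qquad R=R^I+R^{II},
\end{equation}
where
\begin{align*}
R^I&=(\mathbf A-\mathbf A(D))W-\mathbf BW_y=(m_0\tilde\chi)(D)W_{yy},\\
R^{II}(y,t)&=\cG\big(n(z^\kappa)-n(z)\big)(y,t)\big|_{\kappa=W(y,t)} ,
\end{align*}
and $m_0$ is analytic. By \eqref{nl},
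\begin{equation}\label{RII}
|R^{II}|+|\p_y\cG n(z)|\lesssim A\,\mathsf e .
\end{equation}
Here $f$ is the full nonlinear Whitham flux. Because it has not been truncated, the remainder is controlled by $W_y$, up to an exponentially decaying initial layer.

We recall the construction of entropies \cite{La}, \cite[Chapter 12]{Da}. Let $w=W+O(|W|^2)$ be Riemann invariants of $f$. A function $\eta$ has a flux $q$, with $dq=d\eta\,df$, exactly when it solves a linear equation $\eta_{w_1w_2}=A_1\eta_{w_1}+A_2\eta_{w_2}$ with smooth coefficients. On a fixed small square, the Goursat problem
\[
\eta(w_1,0)=G_1(w_1),\qquad\eta(0,w_2)=G_2(w_2),\qquad G_j(0)=G_j'(0)=0,
\]
is a Volterra equation. For smooth data it has a smooth solution with
\begin{equation}\label{goursat}
\|\eta\|_{C^k}\lesssim\|(G_1,G_2)\|_{C^k}\ \ (k=1,2),\qquad d^2\eta(0)=\operatorname{diag}(G_j''(0)).
\end{equation}
In particular there are entropy pairs
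\[
\eta^j=W_j^2+O(|W|^3),\qquad q^j=a_jW_j^2+O(|W|^3),\qquad j=1,2 .
\]
For any entropy, \eqref{mod} gives
\begin{equation}\label{bal}
\begin{gathered}
\p_t\eta(W)+\p_y\tilde q=-\fp_\eta,\\
\tilde q=q-d\eta\,(\mathbf BW_y+R),\qquad \fp_\eta=d^2\eta\,(W_y,\mathbf BW_y+R).
\end{gathered}
\end{equation}
Put $\fd=|W_y|^2+|R|^2$, so that $|\fp_\eta|\lesssim\|\eta\|_{C^2}\fd$. Write $\fp$ for the production of $\eta^1+\eta^2$.

\begin{lemma}\label{coerc}
Fix $\xi_0$ sufficiently small. Let $\varphi\equiv1$, or let $\varphi=\langle(\cdot-y_0)/w\rangle^{-2}$ with $w\ge1/\xi_0$. Then, for $A$ small,
\[
\int_{t_0}^{t_1}\!\!\int\varphi\,\fd\le C\int_{t_0}^{t_1}\!\!\int\varphi\,\fp+CA^2\int\varphi\,\mathsf e(\cdot,t_0)^2 .
\]
(When $\varphi\equiv1$ we assume $z(t)\in\cH^K$.)
\end{lemma}

\begin{proof}
We have $\fp\ge(\min b_j)|W_y|^2-C_1|R|^2$, with $C_1$ depending only on $\mathbf B$. The term $R^I$ is the convolution of $W_y$ with a kernel bounded by $C\xi_0^2\langle\xi_0y\rangle^{-4}$. Also $\varphi(y)\le2\langle\xi_0(y-y')\rangle^2\varphi(y')$. Hence
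\[
\int\varphi|R^I|^2\le C_2\xi_0^2\int\varphi|W_y|^2,
\]
with $C_2$ independent of $\xi_0$. Fix $\xi_0$ so that $C_1C_2\xi_0^2\le\frac18\min b_j$. By \eqref{RII} and Proposition \ref{slave},
\[
\iint\varphi|R^{II}|^2\lesssim A^2\Big(\int\varphi\,\mathsf e(\cdot,t_0)^2+\iint\varphi|W_y|^2\Big).
\]
The last term is absorbed for small $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Integrate \eqref{bal} for $\eta^1+\eta^2\sim|W|^2$, and apply Lemma \ref{coerc} with $\varphi\equiv1$. Since $\|\mathsf e(0)\|_{L^2}\lesssim\|z(0)\|_{\cH^K}$, we obtain
\[
\|W(t)\|_{L^2}^2+\int_0^t\!\!\int\fd\lesssim\|z(0)\|_{\cH^K}^2 .
\]
By Proposition \ref{slave},
\begin{equation}\label{zL2}
\begin{aligned}
\|z(t)\|_{\cH^K}^2&\lesssim\|W(t)\|_{L^2}^2+\|\mathsf e(t)\|_{L^2}^2\\
&\lesssim\|W(t)\|_{L^2}^2+e^{-\theta t}\|z(0)\|_{\cH^K}^2+\int_0^te^{-\theta(t-s)}\|W_y\|_{L^2}^2\,ds .
\end{aligned}
\end{equation}
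Thus $\|z(t)\|_{\cH^K}\lesssim\|z(0)\|_{\cH^K}$ as long as $z$ is small. Continuation gives a global solution obeying this bound.

The function $\|W_y(t)\|_{L^2}^2$ is integrable, and by \eqref{Weq} it has a bounded derivative. So it tends to zero, and $\|W(t)\|_{L^\infty}\to0$ by interpolation.

Let $G\in C_c^\infty$ equal $w^2$ near $0$, and let $\eta_\delta$ be the entropy with data $G_j=\delta^2G(\cdot/\delta)$. By \eqref{goursat}, $\|\eta_\delta\|_{C^2}\lesssim1$ and $|\eta_\delta(W)|\lesssim\min(|W|^2,\delta|W|)$. Moreover $\eta_\delta\ge|W|^2/2$ in a $\delta$-dependent neighborhood of $0$. For every $t_0$, \eqref{bal} therefore gives
\[
\limsup_{t\to\infty}\|W(t)\|_{L^2}^2\le2\int\eta_\delta(W(t_0))+C\int_{t_0}^\infty\!\!\int\fd ,
\]
with $C$ independent of $\delta$. Let $\delta\to0$, using dominated convergence, and then $t_0\to\infty$. We find $\|W(t)\|_{L^2}\to0$, and \eqref{zL2} finishes the proof.
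\end{proof}

\section{Nonlinear stability under bounded perturbations}

We now assume (G). We continue to suppose that $|z|_\ul\le A$ on $[0,T]$, and we set
\begin{gather*}
\Lambda=\log(1/A),\qquad N=\log(2+T)+\Lambda^2,\qquad t_*=3A^{-2},\\
m(\ell,t)=\max_j\sup_y\Big|\frac1\ell\int_y^{y+\ell}W_j(\cdot,t)\Big| .
\end{gather*}
The central estimate bounds $W$ by its earlier averages.

\begin{proposition}\label{key}
Let $T\ge A^{-2}\Lambda^2$ and $t'=t_*+A^{1/2}T$. For every $\ell>0$,
\[
\|W(T)\|_{L^\infty}\le m(\ell,t')+C\big(\ell/T+N^{3/2}A^{9/8}\big).
\]
\end{proposition}

\subsection{Preliminary bounds}

For $t_*\le t\le T$ we have
\begin{equation}\label{smooth}
|W_y|\lesssim A^2\Lambda,\qquad|R|\lesssim A^3\Lambda^2 .
\end{equation}
Indeed, apply Duhamel's formula to \eqref{Weq} on $[t-A^{-2},t]$, using \eqref{kernel} and $|\cG n|\lesssim A^2$. For $t\ge A^{-2}$ this gives
\[
|W_y|\lesssim A^2+A^2\int_0^{A^{-2}}(1+s)^{-1}ds\lesssim A^2\Lambda .
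\]
For $t\ge2A^{-2}$, Proposition \ref{slave} then gives $\mathsf e\lesssim A^2\Lambda$, so the left side of \eqref{RII} is $O(A^3\Lambda)$. The same Duhamel formula now gives $|W_{yy}|\lesssim A^3\Lambda^2$ for $t\ge t_*$, which bounds $R^I$.

Let $\Phi$ be a potential for \eqref{mod}, so that $\Phi_y=W$ and $\Phi_t=-f(W)+\mathbf BW_y+R$. For $t\ge t_*$,
\begin{equation}\label{transport}
(\p_t+a_j\p_y)\Phi_j=O(A^2\Lambda),\qquad \tilde q^j=a_j\eta^j+O(A^{5/2}).
\end{equation}

Finally, let $Q_w\subset\R\times[0,T]$ be a square of side $w\ge1/\xi_0$. Test \eqref{bal} for $\eta^1+\eta^2$ with the weight $\varphi$ centered on $Q_w$. The entropy and its flux are $O(A^2)$, so Lemma \ref{coerc} gives
\begin{equation}\label{crude}
\iint_{Q_w}\fd\lesssim A^2w .
\end{equation}

\subsection{Comparison with Burgers' equation}

For a large constant $C_*$, fixed in the next proof, define the dissipation in a characteristic tube by
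\[
\cD_j(y_0,t_1,r)=\int_{t_1-r}^{t_1}\int_{|y-y_0-a_j(t-t_1)|\le C_*Ar}\fd\,dy\,dt .
\]

\begin{lemma}\label{burgers}
Let $r\ge A^{-2}\Lambda$ and $[t_1-r,t_1]\subset[t_*,T]$. For each $y_0$ and $j$ there is a function $\phi$ on $\R$ such that
\begin{gather}
|\Phi_j(y,t_1)-\phi(y)|\lesssim A^{5/2}r+\cD_j(y_0,t_1,r)\quad\text{for }|y-y_0|\le Ar,\label{B1}\\
\gamma_j\phi''\le1/r,\qquad \|\phi'\|_{L^\infty}\le m(\ell,t_1-r)+C(\ell/r+A^2)\quad\text{for all }\ell>0.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Take $j=1$; the other case is symmetric. Write
\[
f_1=a_1W_1+\tfrac12\gamma_1W_1^2+k_1W_1W_2+k_2W_2^2+O(|W|^3),
\]
and put $\p_*=\p_t+a_1\p_y$ and $y_c(t)=y_0+a_1(t-t_1)$.

\emph{Step 1: removing the second family.} Let $\Psi=\int_{y_c(t)}^y\eta^2(W)\,dy'$. By \eqref{bal} and \eqref{transport},
\[
\p_*\Psi=(a_1-a_2)\big(W_2^2-W_2(y_c,t)^2\big)+O(\mathcal R),\qquad\mathcal R:=A^{5/2}+\Big|\int_{y_c}^y\fd\,dy'\Big| .
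\]
Define
\[
\Theta=\Phi_1+\frac{k_2\Psi}{a_1-a_2}+k_2\int_{t_1}^tW_2(y_c(s),s)^2ds,\qquad Y=y-a_1t-\frac{k_1\Phi_2}{a_1-a_2}.
\]
From \eqref{smooth} and \eqref{transport} we get
\begin{gather*}
\p_*\Theta=-\tfrac12\gamma_1W_1^2-k_1W_1W_2+b_1\p_yW_1+O(\mathcal R),\\
\Theta_y=W_1+O(A^2),\qquad\Theta_{yy}=\p_yW_1+O(A^3\Lambda),\\
\p_*Y=-k_1W_2+O(A^2\Lambda),\qquad Y_y=1+O(A),\qquad Y_{yy}=O(A^2\Lambda).
\end{gather*}
We may therefore write $\Theta(y,t)=H(Y,t)$. Then $H_Y=W_1+O(A^2)$ and $H_{YY}=\p_yW_1+O(A^3\Lambda)$. In $\p_*\Theta=H_t+H_Y\p_*Y$ the terms $k_1W_1W_2$ cancel, and we are left with
\begin{equation}\label{HJ}
H_t+\tfrac12\gamma_1H_Y^2-b_1H_{YY}=O(\mathcal R).
\end{equation}

\emph{Step 2: the comparison function.} Let $H^0$ solve \eqref{HJ} with zero right side and with $H^0=H$ at time $t_1-r$. Put $Y_0=Y(y_0,t_1)$ and $\phi(y)=H^0(Y_0+y-y_0,t_1)$.

The function $\gamma_1H^0_Y$ solves the viscous Burgers equation. The maximum principle gives $|H^0_Y|\lesssim A$ and Oleinik's inequality $\gamma_1\phi''\le1/r$. Initially,
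\[
|H^0(Y+\ell)-H^0(Y)|\le\ell\,\big(m(\ell,t_1-r)+CA^2\big)\quad\text{for all }Y,
\]
and this bound persists by comparison with translates. Since $\gamma_1\phi''\le1/r$, each value of $\phi'$ lies between the forward and backward difference quotients of step $\ell$, up to an error $\ell/(2|\gamma_1|r)$. This proves \eqref{B2}.

\emph{Step 3: localization.} The difference $h=H-H^0$ satisfies
\[
h_t+\mathsf vh_Y-b_1h_{YY}=O(\mathcal R),\qquad |\mathsf v|+|h_Y|\le C_1A .
\]
With $C_2=C_1+b_1$, the function
\[
Z=e^{-3A^2r+C_2A^2(t-t_1)}\cosh(A(Y-Y_0))
\]
is a supersolution of the homogeneous equation. Consider the strip $|Y-Y_0|\le(C_2+4)Ar$. Because $Y(y_c(t),t)$ moves with speed $O(A)$, the strip lies in the tube defining $\cD_1$ once $C_*$ is large. On its sides, the outward derivative of $Z$ is at least $Ae^{A^2r}/4\ge1/4>C_1A$.

The function $\pm h-Z-C\int_{t_1-r}^t\sup_{\rm strip}\mathcal R\,ds$ is thus a subsolution in the strip, with negative outward derivative on the sides. Its maximum is attained at the initial time, where it is negative. For $t=t_1$ and $|Y-Y_0|\le2Ar$ we have $Z\le e^{-A^2r}\le A^{5/2}r$. Hence $|h|\lesssim A^{5/2}r+\cD_1$ there.

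For $t=t_1$ and $|y-y_0|\le Ar$ we have $\Theta=\Phi_1+O(A^3r)$ and $Y-Y_0=y-y_0+O(A^2r)$. This gives \eqref{B1}.
\end{proof}

For $h>0$, and $s_j=\operatorname{sgn}\gamma_j$, introduce
\[
W_j^{\pm h}(y)=\frac{\Phi_j(y\pm h)-\Phi_j(y)}{\pm h},\qquad\Delta_j^h=W_j^h-W_j^{-h}.
\]
Then
\begin{equation}\label{tele}
W_j^{2h}-W_j^h=\tfrac12\Delta_j^h(\cdot+h),\qquad W_j^{-h}-W_j^{-2h}=\tfrac12\Delta_j^h(\cdot-h).
\end{equation}
For $t\ge t_*$, \eqref{smooth} gives
\begin{equation}\label{small}
|W_j^{\pm h}-W_j|\lesssim A^2\Lambda h .
\end{equation}
For $h\le Ar$ and $r$ as in Lemma \ref{burgers}, that lemma gives the one-sided bound
\begin{equation}\label{onesided}
s_j\Delta_j^h(y,t)\le C\Big(\frac hr+\frac{A^{5/2}r+\cD_j(y,t,r)}h\Big).
\end{equation}

\subsection{Improved dissipation bound}

Inserting \eqref{crude} into \eqref{onesided} yields only $s_j\Delta_j^h\lesssim A$, which is trivial. However, most tubes carry far less dissipation than \eqref{crude} allows. This is enough to gain a power of $A$ in every square.

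\begin{lemma}\label{morrey}
If $w\ge1/\xi_0$ and $Q_w\subset\R\times[t_*+A^{-1/2}w,T]$, then
\[
\iint_{Q_w}\fd\lesssim NA^{9/4}w .
\]
\end{lemma}

\begin{proof}
Let $t$ lie in the time range of $Q_w$, and let $A^{-3/4}\Lambda\le h\le A^{3/4}w$. Put $r=A^{-5/4}h$. Then $A^{-2}\Lambda\le r\le A^{-1/2}w$, so \eqref{onesided} applies.

Let $I$ be an interval of length $A^{1/2}r=A^{-3/4}h$. The tubes ending at points $y\in I$ lie in $O(1)$ squares of side $r$. A given point belongs to these tubes only for $y$ in a set of length $O(Ar)$. By \eqref{crude},
\[
\frac1{|I|}\int_I\cD_j(y,t,r)\,dy\lesssim\frac{Ar\cdot A^2r}{A^{1/2}r}=A^{5/2}r .
\]
By \eqref{onesided}, the positive part of $s_j\Delta_j^h$ has mean $O(A^{5/4})$ on $I$. The mean of $\Delta_j^h$ itself is $O(Ah/|I|)=O(A^{7/4})$, since only boundary terms contribute. So $|\Delta_j^h|$ has mean $O(A^{5/4})$ on $I$, and hence on every longer interval.

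Now fix $h=A^{3/4}w$. Sum \eqref{tele} over the $O(\log(2+T))$ dyadic scales between $A^{-3/4}\Lambda$ and $h$, and use \eqref{small} below them. We find that $|W_j-W_j^h|$ has mean $O(NA^{5/4})$ on every interval of length $w$. Put $\varrho_j=\eta^j(W)-(W_j^h)^2$. With $\varphi$ centered on $Q_w$,
\[
\int\varphi\,|\varrho_j|\,dy\lesssim NA^{9/4}w .
\]

By \eqref{transport}, $(\p_t+a_j\p_y)(W_j^h)^2=O(A^3\Lambda/h)$. Subtracting this from \eqref{bal} gives
\[
\p_t(\varrho_1+\varrho_2)+\p_y\big(a_1\varrho_1+a_2\varrho_2+O(A^{5/2})\big)=-\fp+O(A^{9/4}\Lambda/w).
\]
Multiply by $\varphi$, integrate over the time range of $Q_w$, and use $|\varphi'|\lesssim\varphi/w$. The result is $\iint\varphi\,\fp\lesssim NA^{9/4}w$. Lemma \ref{coerc} completes the proof, since its last term is $O(A^4w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\epsilon=N^{1/2}A^{1/8}$. We may assume $\epsilon\le1$, since otherwise the claim follows from $|W|\lesssim A$. Put $r_0=T-t'$, so that $r_0\ge T/2$.

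Let $A^{-2}\Lambda\le r\le r_0$. A tube of duration $r$ ending at time $T$ is covered by $O(1/A)$ squares of side $Ar$ contained in $\R\times[t',T]$. Lemma \ref{morrey} applies to each of them. The error in \eqref{B1} is therefore $O(\epsilon^2A^2r)$ at \emph{every} point.

Choosing $r=h/(\epsilon A)$ in \eqref{onesided}, we obtain at time $T$
\[
s_j\Delta_j^h\le C\epsilon A\qquad\text{for }\ \epsilon A^{-1}\Lambda\le h\le h_0:=\epsilon Ar_0 .
\]
Sum \eqref{tele} over these dyadic scales, and use \eqref{small} below them. This gives
\[
s_jW_j^{h_0}-CN\epsilon A\le s_jW_j\le s_jW_j^{-h_0}+CN\epsilon A .
\]
Finally, Lemma \ref{burgers} with $r=r_0$ gives
\[
|W_j^{\pm h_0}|\le\|\phi'\|_{L^\infty}+C\epsilon A\le m(\ell,t')+C(\ell/T+\epsilon A).
\]
Since $N\epsilon A=N^{3/2}A^{9/8}$, the proposition follows.
\end{proof}

\subsection{Nonlinear iteration}

\begin{proof}[Proof of Theorem \ref{thmB}]
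In all three cases $\rho$ and $\vartheta$ are nonincreasing. For some $\alpha\in(0,1/2)$ and $\beta'>12$, and all small $\eps$, one checks directly that
\begin{itemize}
\item[(a)] $\vartheta(s)\lesssim\big(\frac{1+t}{1+s}\big)^\alpha\vartheta(t)$ for $s\le t$;
\item[(b)] $\ell'\rho(\ell')\lesssim\ell\rho(\ell)$ for $\ell'\le\ell$, and $\rho(\sqrt t+\eps\vartheta(t)t)\lesssim\vartheta(t)$;
\item[(c)] $\eps\vartheta(t)\log^{\beta'}(e+t)\le1$ for $t<T_*$.
\end{itemize}
Let $\fa(t)=M\eps\vartheta(t)$ with $M\ge1$, and suppose that $|z(s)|_\ul\le\fa(s)$ for $0\le s\le t<T_*$. We claim that, for any given $\delta\in(0,1)$,
\begin{equation}\label{claim}
\|W(t)\|_{L^\infty}\le C\big(\delta+\delta^{-2}M^{-1}+o(1)\big)\fa(t).
\end{equation}
Here $C$ is independent of $\delta$, $M$ and $\eps$, and $o(1)\to0$ as $\eps\to0$, uniformly in $t$, for fixed $\delta$ and $M$.

By \eqref{filters} and \eqref{data}, $m(\ell,0)\lesssim\eps\rho(\ell)$. Duhamel's formula for \eqref{Weq}, with \eqref{kernel} and $|\cG n|\lesssim\fa^2$, then gives
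\begin{equation}\label{mprop}
m(\ell,s)\lesssim\eps\rho(\ell)+\frac1\ell\int_0^s\fa^2,\qquad s\le t .
\end{equation}

\emph{Case 1: $\fa(t)\sqrt{1+t}\le\delta$.} By (b), the increments of $\Phi(\cdot,0)$ over a distance $r$ are $O(\eps(\ell+r)\rho(\ell))$ for every $\ell>0$. Take $\ell=\sqrt{1+t}$ and put one derivative on the kernel \eqref{kernel}. This bounds the linear part of $W(t)$ by $C\eps\rho(\sqrt{1+t})$. Here $\eps\vartheta(t)t\le\sqrt t$, so by (b) this is $O(\eps\vartheta(t))=O(\fa(t)/M)$. By (a), the Duhamel term is at most
\[
C\int_0^t(1+t-s)^{-1/2}\fa(s)^2ds\lesssim\fa(t)^2\sqrt{1+t}\le\delta\fa(t).
\]

\emph{Case 2: $\fa(t)\sqrt{1+t}>\delta$.} Write $\fa=\fa(t)$ and $\Lambda_0=\log(1/\fa)$. Both $t$ and $\Lambda_0$ are large when $\eps$ is small. By (a),
\[
|z|_\ul\le A:=\Lambda_0^2\fa\quad\text{on }[t/\Lambda_0,t].
\]
Since $A^2t\gtrsim\delta^2\Lambda_0^4$, Proposition \ref{key} applies on this interval. Its waiting time $t'$ is at most $t/\Lambda_0$.

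Choose $\ell=\delta\fa t$. Then $\ell\gtrsim\delta^2(\sqrt t+\eps\vartheta(t)t)$, so $\rho(\ell)\lesssim\delta^{-2}\vartheta(t)$ by (b). By \eqref{mprop} and (a), for $s\le2t/\Lambda_0$,
\[
m(\ell,s)\lesssim\big(\delta^{-2}M^{-1}+\delta^{-1}\Lambda_0^{2\alpha-1}\big)\fa .
\]
Also $\ell/t=\delta\fa$. By (c), $N\lesssim(M/\fa)^{1/\beta'}+\Lambda_0^2$. Since $3/(2\beta')<1/8$, this gives $N^{3/2}A^{9/8}=o(1)\fa$. The claim \eqref{claim} is proved.

The claim applies equally at all earlier times. By \eqref{supslave} and (a), we conclude that $|z(t)|_\ul\le c_1\fa(t)$. The constant $c_1$ can be made as small as we wish by choosing $\delta$ small, then $M$ large, then $\eps$ small. Local existence then extends the bound $|z|_\ul\le\fa$ to $[0,t+1]$. Starting from $t=0$, we obtain this bound on $[0,T_*)$.

It remains to prove the lower bound in case (iii). Constants may now depend on the data. By \eqref{filters}, for each large $\ell$ there is a $j$ with $|\int_0^\ell W_j(\cdot,0)|\gtrsim\ell^{1-1/p}$. Duhamel's formula, \eqref{kernel} and the upper bound just proved give
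\[
\Big|\int_{a_jt}^{a_jt+\ell}W_j(\cdot,t)-\int_0^\ell W_j(\cdot,0)\Big|\lesssim t^{\frac{p-1}{2p}}+\int_0^t\fa^2\lesssim t^{\frac{p-1}{p+1}},\qquad t\ge1 .
\]
Take $\ell=C't^{p/(p+1)}$ with $C'$ large, so that the initial integral dominates. Then
\[
\|z(t)\|_{L^\infty}\gtrsim\|W(t)\|_{L^\infty}\gtrsim\ell^{-1/p}\sim t^{-1/(p+1)} .\qedhere
\]
\end{proof}

\appendix
\section{Energy estimate}\label{app}

We prove Lemma \ref{energy}. Put $\zeta'=(\zeta_1,\zeta_2)$ and $\mathsf f'=(\mathsf f_1,\mathsf f_2)+\bar U'S\zeta+B\zeta_3$. Then
\begin{gather*}
\zeta'_t=L\zeta'+(g\,\p_y\zeta_1,0)+\mathsf f',\\
\|\mathsf f'\|:=\|\mathsf f'\|_{H^k\times H^{k-1}}\lesssim\|\mathsf f\|_{\cF^k}+\|\zeta_3\|_{H^k}+\|\zeta\|_{L^2}.
\end{gather*}
Introduce the linearized effective velocity $\fw=(\bar\mu\zeta_1)_y-\zeta_2$. We have $-c\bar\mu_y=\mu'(\bar\tau)\bar u'$ and $-P'/\mu=(F\nu\tau)^{-1}$. The first identity cancels the term responsible for the slope condition, and we get
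\[
\fw_t-c\fw_y+\frac{\fw}{F\nu\bar\tau}=l\cdot\zeta'+(\bar\mu g\,\p_y\zeta_1+\bar\mu\mathsf f'_1)_y-\mathsf f'_2 ,
\]
with $l$ smooth and periodic. The damping coefficient is pointwise positive.

Apply $\p_y^{k-1}$ and pair with $\p_y^{k-1}\fw$. The term containing $g$ equals $g\,\p_y^k\fw$, up to an error $O(\|g\|_{H^K_\ul}\|\zeta'\|_{H^k})$ in $L^2$. We integrate it by parts and obtain
\[
\tfrac d{dt}\|\p_y^{k-1}\fw\|_{L^2}^2+\theta\|\p_y^{k-1}\fw\|_{L^2}^2\lesssim\|\zeta'\|_{H^{k-1}}^2+\|g\|_{H^K_\ul}\|\zeta'\|_{H^k}^2+\|\mathsf f'\|^2 .
\]
The parabolic equation for $\zeta_2$, the equation $\p_t\zeta_3=-\zeta_3+S_1\zeta+\mathsf f_3$, and the undifferentiated equations give, respectively,
\begin{align*}
\tfrac d{dt}\|\p_y^k\zeta_2\|_{L^2}^2+\theta\|\p_y^{k+1}\zeta_2\|_{L^2}^2&\lesssim\|\zeta'\|_{H^k}^2+\|\mathsf f'\|^2,\\
\tfrac d{dt}\|\zeta_3\|_{H^{k+1}}^2+\|\zeta_3\|_{H^{k+1}}^2&\lesssim\|\zeta\|_{L^2}^2+\|\mathsf f_3\|_{H^{k+1}}^2,\\
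\tfrac d{dt}\|\zeta'\|_{L^2}^2&\lesssim\|\zeta\|_{L^2}\big(\|\zeta\|_{k,*}+\|\mathsf f\|_{\cF^k}\big).
\end{align*}
Set
\[
\cE_k=\|\p_y^{k-1}\fw\|_{L^2}^2+\delta\|\p_y^k\zeta_2\|_{L^2}^2+\|\zeta_3\|_{H^{k+1}}^2+\|\zeta'\|_{L^2}^2 .
\]
Since $\|\zeta_1\|_{H^k}\lesssim\|\p_y^{k-1}\fw\|_{L^2}+\|\zeta'\|_{H^{k-1}}$, interpolation shows that $\cE_k\sim\|\zeta\|_{\cH^k}^2$. Choose $\delta$ small, so that the term $\delta\|\zeta_1\|_{H^k}^2$ is absorbed by the damping of $\fw$, and then take $g$ small. All intermediate norms are absorbed by interpolation between $L^2$ and $\|\cdot\|_{k,*}$. This proves the inequality. For Bloch symbols, replace $\p_y$ by $\p_y+i\xi$ and take real parts. \qed

\end{document}
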